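\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Definition}{\par\medskip\refstepcounter{thm}\noindent{\bf Definition \thethm}\quad}
\newcommand{\pf}{\noindent{\bf Proof}\hspace{7pt}}
\newcommand{\qed}{\hfill$\square$\par\medskip}
\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\s}{\mathsf s}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\PSp}{PSp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}
\title{A rank one Curtis-Tits-Phan theorem\\ for the symplectic group}
\author{Claude}
\date{Autonomous unpublished manuscript}
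\maketitle

\begin{abstract}
We show that $\Sp_{2n}(\FF)$, for $n\ge2$ and $|\FF|\ge4$, is the universal completion of an amalgam of $2n$ root groups arranged in a string, where neighbors generate $\SL_2(\FF)$ and all other pairs commute. No compatibility between the copies of $\SL_2(\FF)$ has to be assumed, so this is also a recognition theorem. Over a semilocal ring the amalgam defines the symplectic group exactly when all residue fields have at least four elements. These results strengthen the quasi Curtis-Tits-Phan theorem of Blok and Hoffman. We recover that theorem, extend it to semilocal rings, and show that it fails over $\FF_2$ for $n\ge3$.
\end{abstract}

\section{Introduction}
Theorems of Curtis-Tits and Phan type identify a group of Lie type from a few of its subgroups and the way these intersect; see~\cite{BGHS} for a survey and for their role in the classification of finite simple groups. Such a theorem usually has two parts. One shows that a standard amalgam has the expected universal completion, and one shows that an amalgam of the same shape inside an unknown group is the standard one. The smaller the members of the amalgam, the less one has to know about the unknown group.

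For $\Sp_{2n}(q)$ both the Curtis-Tits amalgam and the Phan amalgam~\cite{GHN} have $\Sp_4(q)$, of order about $q^{10}$, as a member. Blok and Hoffman~\cite[Theorem 1.1]{BH} used the geometry of subspaces of maximal rank to obtain $\Sp_{2n}(\FF)$, for $|\FF|>2$, from a slim amalgam $\cA^\pi$. Its largest members, such as $\SL_2(\FF)\times\SL_2(\FF)$ and $\FF.\FF^2\rtimes\SL_2(\FF)$, have order about $q^6$. They do not classify the amalgams of this shape, and they do not determine the completion of $\cA^\pi$ over $\FF_2$. In this paper we show that members of order at most $q^3-q$ suffice.

Our amalgam is related to two other lines of work. The first presents symplectic groups as quotients of braid groups. This was done over $\FF_3$ by Coxeter~\cite{Co} and Assion~\cite{As} (see also~\cite[Section 2.1]{CM}), and over $\FF_p$, for $p$ an odd prime, by Wajnryb~\cite{Wa}. Banerjee and Huxford~\cite{BaHu}, using~\cite{BMP}, determined the kernel of the corresponding representation over every $\ZZ/N\ZZ$. These presentations include a relation on four generators. They are confined to quotients of $\ZZ$, because each root group has to be cyclic.

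The second is the work of Lam and Pylyavskyy~\cite{LP} on electrical networks. They present the Lie algebra $\mathfrak{sp}_{2n}(\mathbb R)$ on a string of $2n$ generators, and they observe that the corresponding one-parameter subgroups satisfy the star-triangle relation. We shall see that their relations define the abstract group.

\paragraph{The main result}
Let $R$ be a semilocal ring, that is, a non-zero commutative ring with finitely many maximal ideals. Fields, local rings and finite commutative rings are examples. Let $V$ be a free $R$-module of rank $2n\ge4$ with a symplectic form $\s$ and a hyperbolic basis $\{e_i,f_i\}_{i=1}^n$, where $\s(e_i,f_i)=1$. The {\em root group} of $v\in V$ consists of the transvections
$$T_v(t)\colon w\mapsto w+t\,\s(v,w)v\qquad(t\in R).$$
Put $v_{2i-1}=-f_i$ and $v_{2i}=e_i-e_{i+1}$, with $e_{n+1}=0$. These vectors form a basis with $\s(v_i,v_{i+1})=1$ and $\s(v_i,v_j)=0$ for $|i-j|\ge2$. Let $X_i$ be the root group of $v_i$. The {\em string amalgam} $\cB$ consists of the groups $X_i\cong(R,+)$ and
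$$X_{ij}=\gen{X_i,X_j}\cong
\begin{cases}\SL_2(R)&\text{if }j=i+1,\\ R\times R&\text{if }j\ge i+2.\end{cases}$$

\begin{center}
\setlength{\unitlength}{3pt}
\begin{picture}(90,16)(0,-6)
\thicklines
\multiput(3,3)(20,0){3}{\circle*{3}}
\put(3,3){\line(1,0){46}}
\put(55,3){\makebox(0,0){$\cdots$}}
\put(61,3){\line(1,0){26}}
\multiput(67,3)(20,0){2}{\circle*{3}}
\put(3,-3){\makebox(0,0){$X_1$}}
\put(23,-3){\makebox(0,0){$X_2$}}
\put(43,-3){\makebox(0,0){$X_3$}}
\put(67,-3){\makebox(0,0){$X_{2n-1}$}}
\put(87,-3){\makebox(0,0){$X_{2n}$}}
\put(13,7){\makebox(0,0){$\SL_2$}}
\put(33,7){\makebox(0,0){$\SL_2$}}
\put(77,7){\makebox(0,0){$\SL_2$}}
\end{picture}
\end{center}

We write $x_i(t)$ for the copy of $T_{v_i}(t)$ in the universal completion of $\cB$, and we put $z_i=(x_i(1)x_{i+1}(1))^3$ and ${}^gx=gxg^{-1}$.

\begin{thm}\label{thm:main}
Let $R$ be a semilocal ring and $n\ge2$.
\begin{itemize}
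\item[\rm(a)] The group $\Sp(V)$ is the universal completion of $\cB$ if and only if every residue field of $R$ has at least four elements.
\item[\rm(b)] If every residue field has at least three elements, then $\Sp(V)$ is the quotient of that universal completion by the relations
\begin{equation}\label{eq:extra}
{}^{z_2}x_4(t)\cdot{}^{z_1z_2}x_4(t)=x_2(8t)\,x_4(2t)\qquad(t\in R).
\end{equation}
\end{itemize}
\end{thm}

For $R=\FF_3$ this is the result of Coxeter and Assion, and (\ref{eq:extra}) is a version of Assion's relation that holds over every ring. For $R=\ZZ/N\ZZ$ the theorem is close to those of~\cite{Wa,BaHu}. What is new is the case of all other rings, including the non-prime finite fields and the infinite fields, in every characteristic. The number $2n$ cannot be lowered, since over a field fewer than $2n$ root groups fix a common non-zero vector.

Over a field we also obtain the second part of a recognition theorem.

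\begin{thm}\label{thm:recognition}
Let $\FF$ be a field with $|\FF|\ge4$ and let $n\ge2$. Let $Y$ be a group generated by subgroups $Y_1,\ldots,Y_{2n}$ such that
\begin{itemize}
\item[\rm(i)] $[Y_i,Y_j]=1$ whenever $|i-j|\ge2$;
\item[\rm(ii)] $\gen{Y_1,Y_2}$ is isomorphic to $\SL_2(\FF)$ or $\PSL_2(\FF)$, with $Y_1$ and $Y_2$ corresponding to the upper and lower unitriangular groups;
\item[\rm(iii)] if $2\le i<2n$ and $1\ne b\in Y_i$, then ${}^{bc}Y_i=Y_{i+1}$ for some $c\in Y_{i+1}$.
\end{itemize}
Then $Y\cong\Sp_{2n}(\FF)$ or $Y\cong\PSp_{2n}(\FF)$, with $Y_i$ corresponding to $X_i$.
\end{thm}

Condition (iii) is one half of Timmesfeld's axiom for a rank one group~\cite{Tim}. In particular it holds if $Y_i$ and $Y_{i+1}$ are the two unitriangular subgroups of a group $\SL_2$ or $\PSL_2$ over any field.

We now recall the amalgam of~\cite{BH}, which makes sense over $R$. Let $S_j$ be the subgroup of $\Sp(V)$ fixing all vectors of the hyperbolic basis except $e_j,f_j$, and let $M_i$ be the subgroup fixing all of them except $f_i,f_{i+1}$. Then $\cA^\pi$ consists of $S_1,\ldots,S_n,M_1,\ldots,M_{n-1}$ and the groups generated by any two of these. Over a field, part (a) of the next result is the theorem of Blok and Hoffman. We deduce it from Theorem~\ref{thm:main}.

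\begin{thm}\label{thm:slim}
Let $R$ be a semilocal ring and $n\ge2$.
\begin{itemize}
\item[\rm(a)] If $\FF_2$ is not a residue field of $R$, then $\Sp(V)$ is the universal completion of $\cA^\pi$.
\item[\rm(b)] For $R=\FF_2$ the universal completion of $\cA^\pi$ is a Coxeter group of rank $3n-1$. It is $\Sp_4(2)$ if $n=2$ and it is infinite if $n\ge3$.
\item[\rm(c)] For $n\ge3$ the converse of {\rm(a)} holds.
\end{itemize}
\end{thm}

Finally, the relations of Lam and Pylyavskyy are defining relations.

\begin{cor}\label{cor:star}
Let $n\ge2$ and let $R$ be a semilocal ring whose residue fields have at least four elements. Then $\Sp(V)$ is presented by generators $u_i(a)$, for $1\le i\le 2n$ and $a\in R$, and relations
\begin{align*}
u_i(a)u_i(b)&=u_i(a+b),\\
u_i(a)u_j(b)&=u_j(b)u_i(a)&&(|i-j|\ge2),\\
u_i(a)u_j(b)u_i(c)&=u_j(bc/d)\,u_i(d)\,u_j(ab/d)&&(|i-j|=1),
\end{align*}
the last being imposed whenever $d=a+c+abc$ is a unit.
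\end{cor}

\paragraph{Organization of this paper}
Section~\ref{sec:prelim} collects facts on transvections and sets up an induction on the length of the string. In Section~\ref{sec:geometry} we work over a field and attach a subgroup of the completion to every non-radical point. In Section~\ref{sec:action} we use the action on these subgroups to identify the completion. In Section~\ref{sec:graph} we pass to semilocal rings by means of a coset graph and prove Theorem~\ref{thm:main}. Section~\ref{sec:slim} treats $\cA^\pi$, and Section~\ref{sec:concrete} contains the proofs of Theorem~\ref{thm:recognition} and Corollary~\ref{cor:star}. None of the presentations cited above is used in the proofs.

\section{Preliminaries}\label{sec:prelim}
\subsection{Amalgams and completions}
Each amalgam in this paper consists of some subgroups $A_i$ of $\Sp(V)$, the groups $A_{ij}=\gen{A_i,A_j}$, and the inclusions of $A_i$ and $A_j$ in $A_{ij}$. Its {\em universal completion} is the free product of these groups modulo the identifications given by the inclusions. There is a canonical homomorphism $\pi$ from the completion to $\Sp(V)$, and we say that $\Sp(V)$ is the universal completion if $\pi$ is an isomorphism.

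The completion acts on $V$ through $\pi$. As $\pi$ is injective on every member of the amalgam, we regard the members as subgroups of the completion. We often use the following principle: an equation between elements of a subgroup on which $\pi$ is injective may be checked in $\Sp(V)$.

\subsection{Transvection groups}
We have $T_{\lambda v}(t)=T_v(\lambda^2t)$ and ${}^gT_v(t)=T_{gv}(t)$ for $g\in\Sp(V)$. For a submodule $U$ of $V$ put $\Rad(U)=U\cap U^\perp$ and
$$S(U)=\{g\in\Sp(V)\mid (g-1)V\subseteq U\}.$$
This is a group, it stabilizes $U$, and it contains the root groups of the vectors in $U$. The identity $\s(gv-v,w)=\s(v,g^{-1}w-w)$ gives
\begin{equation}\label{eq:stab}
\{g\in S(U)\mid gw=w\}=S(U\cap w^\perp)\qquad(w\in V).
\end{equation}
In particular $S(U)$ fixes $U^\perp$ pointwise, and $S(U)=\Sp(U)$ if $V=U\oplus U^\perp$. The next two lemmas are classical; we prove them in the form needed here.

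\begin{lem}\label{lem:trans}
Let $R=\FF$ be a field with $|\FF|\ge3$ and let $U\le V$.
\begin{itemize}
\item[\rm(a)] If $v,w\notin U^\perp$ and $w-v\in U$, then some product of two transvections $T_u(t)$ with $u\in U$ maps $v$ to $w$.
\item[\rm(b)] The root groups of the vectors in $U$ generate $S(U)$.
\end{itemize}
\end{lem}
\pf
(a) As $U$ is not a union of two proper subspaces, some $d\in U$ is perpendicular to neither $v$ nor $w$. Each of $v^\perp$ and $w^\perp$ contains one vector of $v+\FF d$, so some $y\in v+\FF d$ lies in neither. Now $T_{y-v}(1/\s(y,v))$ maps $v$ to $y$, and $T_{w-y}(1/\s(w,y))$ maps $y$ to $w$.

(b) Let $U\ne0$, $g\in S(U)$ and $v\notin U^\perp$. By (a) we can multiply $g$ by two such transvections so that it fixes $v$. It then lies in $S(U\cap v^\perp)$, and we use induction on $\dim U$.
\qed

\begin{lem}\label{lem:line}
Let $R=\FF$ be a field with $|\FF|\ge3$ and let $L=\gen{u,r}$ be a totally isotropic $2$-space. Then $S(L)\cong\FF^3$ consists of the maps
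$$[a,b,c]\colon w\mapsto w+\s(u,w)(au+br)+\s(r,w)(bu+cr),$$
and it is the direct product of the root groups of any three distinct points, that is, $1$-spaces, of $L$.
\end{lem}
\pf
These maps compose by addition of triples, and $T_{\alpha u+\beta r}(t)=[\alpha^2t,\alpha\beta t,\beta^2t]$. By Vandermonde's determinant, the triples $(\alpha^2,\alpha\beta,\beta^2)$ of three distinct points form a basis of $\FF^3$. Now apply Lemma~\ref{lem:trans}(b).
\qed

Put $V_m=\gen{v_1,\ldots,v_m}$ and $V_0=0$. Then $V_m\cap v_{m+1}^\perp=V_{m-1}$. If $m$ is even, then $V_m$ is non-degenerate and $S(V_m)=\Sp(V_m)$. If $m$ is odd, then $\Rad(V_m)$ is spanned by $v_1+v_3+\cdots+v_m$. The Gram matrix of $v_1,\ldots,v_m$ does not depend on $n$. We may therefore assume that $m<2n$, the case $m=2n$ being obtained by working in a module of rank $2n+2$.

\begin{lem}\label{lem:gen}
Suppose that all residue fields of $R$ have at least three elements and let $m\ge1$. Then $S(V_m)=\gen{X_1,\ldots,X_m}$, and this group is transitive on
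$$\Omega_m=\{w\in v_{m+1}+V_m\mid \s(V_m,w)=R\}.$$
\end{lem}
\pf
Put $E_m=\gen{X_1,\ldots,X_m}$. First let $R$ be a field. By Lemma~\ref{lem:trans} it suffices to show that $E_m$ contains the root group of every $v\in V_m$. We use induction, the case $m=1$ being clear. A vector of $v_m+V_{m-1}$ outside $\Rad(V_m)$ is not in $V_{m-1}^\perp$, so it lies in the orbit of $v_m$ under $S(V_{m-1})=E_{m-1}$. This deals with all $v\notin\Rad(V_m)$. If $0\ne v\in\Rad(V_m)$, apply Lemma~\ref{lem:line} to $\gen{v_1,v}$.

In general let $J$ be the Jacobson radical of $R$. Then $R/J$ is the product of the residue fields, and the reduction of $E_m$ modulo $J$ is the product of the corresponding groups over these fields. So $E_m$ moves any $w\in\Omega_m$ to a vector congruent to $v_1+\cdots+v_{m+1}$ modulo $J$. This vector is $a_1v_1+\cdots+a_mv_m+v_{m+1}$ with all $a_i$ units, and so it equals
$$T_{v_1}(a_1/a_2)\cdots T_{v_{m-1}}(a_{m-1}/a_m)\,T_{v_m}(a_m)\,v_{m+1}.$$
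Thus $E_m$ is transitive on $\Omega_m$. As $S(V_m)$ preserves $\Omega_m$, (\ref{eq:stab}) gives $S(V_m)=E_mS(V_{m-1})$, which is $E_m$ by induction.
\qed

\subsection{Strings of length $m$}\label{sub:strings}
On the basis $v_i,v_{i+1}$ the elements $x_i(t)$ and $x_{i+1}(t)$ act by the matrices
\begin{equation}\label{eq:matrices}
\begin{pmatrix}1&t\\0&1\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}1&0\\-t&1\end{pmatrix}.
\end{equation}
So $x_i(1)x_{i+1}(1)$ maps $v_i$ to $-v_{i+1}$, and in $X_{i\,i+1}$ we have
\begin{equation}\label{eq:braid}
{}^{x_i(1)x_{i+1}(1)}x_i(t)=x_{i+1}(t).
\end{equation}
Also $z_i$ acts as $-1$ on $\gen{v_i,v_{i+1}}$ and as $1$ on its orthogonal complement. As $v_2+v_4$ is perpendicular to $v_2$ and $v_3$, we get $z_2v_4=v_4+2v_2$ and $z_1z_2v_4=v_4-2v_2$. Since $T_{v_4+2v_2}(t)T_{v_4-2v_2}(t)=T_{v_2}(8t)T_{v_4}(2t)$, the relations (\ref{eq:extra}) hold in $\Sp(V)$.

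From here up to Proposition~\ref{prop:ring}, all residue fields of $R$ are assumed to have at least three elements.

\Definition
For $m\ge2$, let $G_m=G_m(R)$ be the universal completion of $\{X_i,X_{ij}\mid i,j\le m\}$, except that we also impose (\ref{eq:extra}) if $m\ge4$ and $\FF_3$ is a residue field of $R$.
\medskip

As in the braid group, it follows from (\ref{eq:braid}) and the commutation relations that $\delta=x_1(1)x_2(1)\cdots x_m(1)$ satisfies
\begin{equation}\label{eq:shift}
{}^\delta x_i(t)=x_{i+1}(t),\qquad \delta v_i=-v_{i+1}\qquad(1\le i<m).
\end{equation}

By Lemma~\ref{lem:gen} the map $\pi\colon G_m\to S(V_m)$ is onto. We shall prove that it is injective by induction on $m$. For $m=2$ there is nothing to show. In Sections~\ref{sec:geometry}--\ref{sec:graph} we therefore let $m\ge3$, assume that $\pi$ is injective on $G_{m-1}$, and write
$$G=G_m,\qquad K=\gen{X_1,\ldots,X_{m-1}}\le G,\qquad K'=\gen{X_1,\ldots,X_{m-2}}\le K.$$
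Since $K$ is an image of $G_{m-1}$, the map $\pi\colon K\to S(V_{m-1})$ is an isomorphism. By (\ref{eq:stab}) and Lemma~\ref{lem:gen},
\begin{equation}\label{eq:K}
\text{$K'$ is the stabilizer of $v_m$ in $K$, and $K'$ centralizes $X_m$.}
\end{equation}

\section{A geometry of root groups}\label{sec:geometry}
In this section and the next, $R=\FF$ is a field with $|\FF|\ge3$. We lift to $G$ the root group of every vector in $D=V_m-\Rad(V_m)$. The idea of replacing a few generators by a family indexed by all vectors is familiar from the work of van der Kallen~\cite{vdK} and Lavrenov~\cite{La} on Steinberg groups. Relations among all symplectic transvections were studied by Spengler~\cite{Sp}.

\Definition
If $0\ne v\in V_{m-1}$, let $x_v(t)$ be the element of $K$ that maps to $T_v(t)$. By Lemma~\ref{lem:trans}(a), any other $v\in D$ can be written as $\lambda kv_m$ with $\lambda\in\FF^*$ and $k\in K$. In that case put $x_v(t)={}^kx_m(\lambda^2t)$.
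\medskip

Here $\lambda$ is determined by $v$, and by (\ref{eq:K}) the choice of $k$ does not matter. The element $x_v(t)$ is additive in $t$ and maps to $T_v(t)$. Moreover $x_{v_i}(t)=x_i(t)$ and $x_{\lambda v}(t)=x_v(\lambda^2t)$, and
\begin{equation}\label{eq:conj}
{}^gx_v(t)=x_{gv}(t)\qquad(v\in D,\ t\in\FF)
\end{equation}
holds for all $g\in K$. Our aim is to prove (\ref{eq:conj}) for all $g\in G$.

\Definition
For $U\le V_m$ put $G(U)=\gen{x_u(t)\mid u\in U\cap D,\ t\in\FF}$. We call $U$ {\em faithful} if $\pi$ is injective on $G(U)$.
\medskip

Subspaces of $V_{m-1}$ are faithful, and $K$ permutes the faithful subspaces. If $U$ is faithful, then (\ref{eq:conj}) holds for $g\in G(U)$ and $v\in U\cap D$.

\begin{lem}\label{lem:three}
If $m=3$, then {\rm(\ref{eq:conj})} holds for all $g\in X_3$.
\end{lem}
\pf
We first show that every non-degenerate $2$-space $L\le V_3$ is faithful. We may assume that $L\ne V_2$ and, after applying an element of $K$, that $v_3\in L$. Then $L\cap V_2$ is not perpendicular to $v_3$, so it is spanned by a vector $v_2+tv_1=x_1(t)v_2$. As $X_1$ fixes $v_3$, we may assume that $L=\gen{v_2,v_3}$. Every vector of $L$ is now a multiple of $v_2$ or of some $x_2(t)v_3$. Hence $G(L)=X_{23}$, and $L$ is faithful.

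Let $g\in X_3$. It follows that (\ref{eq:conj}) holds if $v\not\perp v_3$. Any other $v\in D$ equals $\alpha v_1+\gamma v_3$ with $\alpha\ne\gamma$. Then $w=x_2(1)v=v+(\gamma-\alpha)v_2$ is perpendicular to neither $v_2$ nor $v_3$. Conjugating $x_v(t)={}^{x_2(-1)}x_w(t)$ by $g$ gives
$${}^gx_v(t)={}^{x_{gv_2}(-1)}x_{gw}(t)=x_{gv}(t).$$
The last equality holds because $\gen{gv_2,gw}$ is non-degenerate, hence faithful.
\qed

For $m\ge4$ we put
$$P=\gen{X_{m-2},X_{m-1},X_m},\quad \Pi=\gen{v_{m-2},v_{m-1},v_m},\quad L_0=\gen{v_{m-2},v_m}.$$
The radical of $\Pi$ is spanned by $\rho=v_{m-2}+v_m$. As $\rho\not\perp v_{m-3}$, all non-zero vectors of $\Pi$ lie in $D$.

\begin{lem}\label{lem:plane}
Let $m\ge4$. Then $\pi$ is injective on $P$, and $x_v(t)\in P$ for all $v\in\Pi-\gen\rho$.
\end{lem}
\pf
By (\ref{eq:shift}), $P$ is conjugate to the subgroup $\gen{X_1,X_2,X_3}$ of $K$. This gives the first claim. Put $L=\gen{v_{m-2},v_{m-1}}$. The group $Q=X_{m-2\,m-1}$ lies in $P\cap K$ and maps onto $S(L)$. If $v\in L$, then $x_v(t)\in Q$. Otherwise $v$ is a multiple of a vector in $Qv_m$ by Lemma~\ref{lem:trans}(a), and then $x_v(t)\in\gen{Q,X_m}=P$.
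\qed

The next lemma supplies the missing point $\gen\rho$. It is the only step at which $\FF_3$ behaves differently from the larger fields.

\begin{lem}\label{lem:L0}
If $m\ge4$, then $L_0$ is faithful.
\end{lem}
\pf
Let $M$ be generated by the groups $x_v(\FF)$ with $v\in L_0-\gen\rho$. By Lemma~\ref{lem:plane}, $\pi$ is injective on $M$. By Lemma~\ref{lem:line}, $M$ is generated by the groups of any three points of $L_0$ other than $\gen\rho$. We have to show that $x_\rho(t)\in M$.

Suppose that $|\FF|\ge4$. Choose $\lambda\ne0,1$ and $h\in X_{m-3\,m-2}$ with $hv_{m-2}=\lambda v_{m-2}$. Then $h$ lies in $K$, fixes $v_m$, stabilizes $L_0$, and moves the point $\gen\rho$. Among the $|\FF|+1$ points of $L_0$ there are three that differ from $\gen\rho$ and $\gen{h^{-1}\rho}$. Their groups generate $M$, and so do the groups of their images under $h$. Hence ${}^hM=M$, and $x_\rho(t)={}^hx_{h^{-1}\rho}(t)\in M$.

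Suppose that $|\FF|=3$. Conjugate (\ref{eq:extra}) by $\delta^{m-4}$. As $z_{m-3},z_{m-2}\in K$, the result is
$$x_{v_m+2v_{m-2}}(t)\,x_{v_m-2v_{m-2}}(t)=x_{m-2}(8t)\,x_m(2t).$$
The second factor on the left is $x_\rho(t)$, and the other three factors lie in $M$.
\qed

\begin{prop}\label{prop:conj}
Equation {\rm(\ref{eq:conj})} holds for all $g\in G$. In particular $G$ permutes the faithful subspaces, and an element of $G$ that acts trivially on $V_m$ is central.
\end{prop}
\pf
By Lemma~\ref{lem:three} we may assume that $m\ge4$, and it suffices to take $g\in X_m$. There are two cases.

(1) $v\notin V_{m-2}^\perp$. Let $v\in\beta v_{m-1}+\gamma v_m+V_{m-2}$. Choose $\alpha\ne0,\gamma$ and put $w=\alpha v_{m-2}+\beta v_{m-1}+\gamma v_m$. Then $w\not\perp v_{m-3}$, so $v=kw$ for some $k\in K'$ by Lemma~\ref{lem:trans}(a). Both $w$ and $gw$ lie in $\Pi-\gen\rho$, so ${}^gx_w(t)=x_{gw}(t)$ by Lemma~\ref{lem:plane}. Conjugating by $k$, which commutes with $g$, gives (\ref{eq:conj}).

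(2) $v\in V_{m-2}^\perp$. As $v_1\in V_{m-2}-V_{m-2}^\perp$, the space $\gen{v_1,v}$ is totally isotropic of dimension $2$. We claim that it is faithful. This is clear if $v\in V_{m-1}$. Otherwise some $k\in K$ maps $\gen v$ to $\gen{v_m}$. Then $kV_{m-2}\le V_{m-1}\cap v_m^\perp=V_{m-2}$, so $k$ stabilizes $V_{m-2}$ and $kv_1\in V_{m-2}-V_{m-2}^\perp$. By Lemma~\ref{lem:trans}(a), some $k'\in K'$ maps $kv_1$ to $v_{m-2}$. Thus $k'k\gen{v_1,v}=L_0$, and the claim follows from Lemma~\ref{lem:L0}. Since $g$ fixes $V_{m-2}$ pointwise, the claim also applies to $\gen{v_1,gv}$.

Choose distinct $\mu_1,\mu_2,\mu_3\in\FF$ and put $w_j=v_1+\mu_jv$. By Lemma~\ref{lem:line} and the claim, $x_v(t)=\prod_jx_{w_j}(t_j)$ for suitable $t_j$. Each $w_j$ falls under case (1), so ${}^gx_v(t)=\prod_jx_{gw_j}(t_j)$. This element lies in $G(\gen{v_1,gv})$ and maps to $T_{gv}(t)$. It therefore equals $x_{gv}(t)$.
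\qed

\section{The group action}\label{sec:action}
By Proposition~\ref{prop:conj}, $G$ is a central extension of $S(V_m)$. We now show that the kernel is trivial.

\subsection{Strings of odd length}
Let $m$ be odd, so that $V_m=U\oplus\gen r$, where $U=V_{m-1}$ is non-degenerate and $r=v_1+v_3+\cdots+v_m$. The group $K\cong\Sp(U)$ fixes $r$ and is transitive on $U-\{0\}$. For $0\ne u\in U$ put $N_u=G(\gen{u,r})$.

\begin{lem}\label{lem:radical line}
The map $\pi\colon N_u\to S(\gen{u,r})$ is an isomorphism.
\end{lem}
\pf
It is onto by Lemma~\ref{lem:line}, whose notation we use. The group $N_u$ is generated by the elements $y_\mu(t)=x_{u+\mu r}(t)$. It is abelian by (\ref{eq:conj}), and in this proof we write it additively. For $\mu\ne0$ define
$$p_\mu(t)=y_\mu(t/\mu)-y_0(t/\mu),\qquad c_\mu(t)=p_\mu(t)-p_1(t).$$
These are additive in $t$, and they map to $[0,t,\mu t]$ and $[0,0,(\mu-1)t]$. So $c_\mu(t)$ acts trivially on $V_m$ and is central in $G$.

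For $\lambda\ne0$ take $h\in K$ with $hu=\lambda^{-1}u$. Then ${}^hy_\mu(t)=y_{\lambda\mu}(t/\lambda^2)$, so ${}^hp_\mu(t)=p_{\lambda\mu}(t/\lambda)$. Hence
$$c_\mu(\lambda t)={}^hc_\mu(\lambda t)=p_{\lambda\mu}(t)-p_\lambda(t)=c_{\lambda\mu}(t)-c_\lambda(t).$$
Thus $c_\mu(\lambda t)+c_\lambda(t)$ is symmetric in $\lambda$ and $\mu$, which means that
$$c_\mu((\lambda-1)t)=c_\lambda((\mu-1)t).$$
Fix $\lambda\ne0,1$. Then $c_\mu(\FF)\le c_\lambda(\FF)$ for every $\mu\ne0$, so every element of $N_u$ has the form $y_0(a)+p_1(b)+c_\lambda(c)$. Its image is $[a,b,b+(\lambda-1)c]$, which is trivial only if $a=b=c=0$.
\qed

\begin{prop}\label{prop:odd}
If $m$ is odd, then $\pi$ is injective on $G$.
\end{prop}
\pf
Let $Z$ be the group of elements of $N_u$ that act trivially on $V_m$. These are the elements that map to some $[0,0,c]$. As $Z$ is central and the groups $N_u$ are conjugate, $Z$ does not depend on $u$. Let $\varepsilon_u\in N_u$ be the element that maps to $[0,1,0]$, and let $\varepsilon_0=1$. We have ${}^k\varepsilon_u=\varepsilon_{ku}$ for $k\in K$, and $\varepsilon_uw=w+\s(u,w)r$ for $w\in V_m$. We claim that
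\begin{equation}\label{eq:heis}
\varepsilon_u\varepsilon_{u'}\equiv\varepsilon_{u+u'}\pmod Z\qquad(u,u'\in U).
\end{equation}

We may assume that $u\ne0$. The element $\varepsilon_u^{-1}\varepsilon_{u+u'}\varepsilon_{u'}^{-1}$ acts trivially on $V_m$, so (\ref{eq:heis}) holds whenever this element lies in $N_u$. That is the case if $u'\in\gen u$. It is also the case if $\s(u,u')\ne0$. Indeed, for $t=1/\s(u,u')$ we have $x_u(t)u'=u+u'$, and so
$$\varepsilon_{u+u'}\varepsilon_{u'}^{-1}=x_u(t)\cdot{}^{\varepsilon_{u'}}x_u(-t)=x_u(t)\,x_{u+\s(u',u)r}(-t)\in N_u.$$
Finally let $u$ and $u'$ be independent and perpendicular. Choose $w\in U$ with $\s(w,u)=1$ and $\s(w,u')\ne0,-1$. Three applications of the previous case give
$$\varepsilon_w\varepsilon_u\varepsilon_{u'}\equiv\varepsilon_{w+u}\varepsilon_{u'}\equiv\varepsilon_{w+u+u'}\equiv\varepsilon_w\varepsilon_{u+u'}\pmod Z.$$
This proves (\ref{eq:heis}).

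It follows that $N=\{\varepsilon_uz\mid u\in U,\ z\in Z\}$ is a subgroup normalized by $K$. The group $NK$ contains every $N_u$, because $N_u$ is generated by $x_u(\FF)$, $Z$ and the elements $\varepsilon_{bu}$. As $X_m\le N_{r-v_m}$, we get $G=NK$. Suppose that $\varepsilon_uzk\in\ker\pi$. The action on $V_m/\gen r$ shows that $k=1$, and the action on $V_m$ then shows that $u=0$. Finally $z=1$ by Lemma~\ref{lem:radical line}.
\qed

\subsection{Strings of even length}
\begin{prop}\label{prop:even}
If $m$ is even, then $\pi$ is injective on $G$.
\end{prop}
\pf
Now $V_m$ is non-degenerate and $m\ge4$. Let $r$ span $\Rad(V_{m-1})$, so that $V_{m-1}=V_m\cap r^\perp$ and $K$ fixes $r$. The group $G$ is transitive on the non-zero vectors of $V_m$, hence on its hyperplanes. So all hyperplanes of $V_m$ are faithful.

Let $\Sigma$ be the set of all elements $x_v(t)$. It generates $G$, contains $1$, and is closed under inversion. Any $g\in\Sigma^3$ lies in $G(H)$ for some hyperplane $H$ of $V_m$. If such a $g$ fixes $r$, then
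$$\pi(g)\in S(H\cap r^\perp)=\pi(G(H\cap r^\perp))$$
by (\ref{eq:stab}) and Lemma~\ref{lem:trans}(b). As $H$ is faithful, $g\in G(H\cap r^\perp)\le K$. The same argument applies to every element of $G(H)$ that fixes $r$.

We claim that $\Sigma^3\subseteq\Sigma^2K$. Let $g\in\Sigma^3\cap G(H)$. If $r\in H^\perp$, then $g$ fixes $r$ and so $g\in K$. Otherwise Lemma~\ref{lem:trans}(a) gives $\sigma\in\Sigma^2\cap G(H)$ with $\sigma r=gr$, and then $\sigma^{-1}g\in K$. This proves the claim.

So $\Sigma^2K$ is invariant under left multiplication by $\Sigma$, and $G=\Sigma^2K$. Let $\sigma k\in\ker\pi$, with $\sigma\in\Sigma^2$ and $k\in K$. Then $\sigma$ fixes $r$, so $\sigma\in K$. As $\pi$ is injective on $K$, we get $\sigma k=1$.
\qed

Propositions~\ref{prop:odd} and~\ref{prop:even} complete the induction over a field.

\begin{cor}\label{cor:fields}
Let $R$ be a finite product of fields, each with at least three elements. Then $\pi\colon G_m(R)\to S(V_m)$ is an isomorphism for every $m\ge2$.
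\end{cor}
\pf
Let $R=\prod_lR_l$ with each $R_l$ a field. Every member of the amalgam is the direct product of the corresponding groups over the $R_l$. So the subgroups $G^{(l)}=\gen{x_i(t)\mid i\le m,\ t\in R_l}$ commute with each other and generate $G_m(R)$. Each $G^{(l)}$ is an image of $G_m(R_l)$; note that (\ref{eq:extra}) for $t\in R_l$ is the corresponding relation over $R_l$. Hence $\pi$ maps $G^{(l)}$ injectively into the $l$-th direct factor of $\Sp(V)$, and the result follows.
\qed

\section{The coset graph}\label{sec:graph}
We return to a semilocal ring $R$ whose residue fields have at least three elements, and to the inductive setting of Section~\ref{sub:strings}. Let $J$ be the Jacobson radical. By the Chinese remainder theorem, every element of $R$ is a sum of two units. We lift Corollary~\ref{cor:fields} from $R/J$ to $R$ by a covering argument in the spirit of Tits' lemma~\cite{Ti}.

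\Definition
Let $\Delta$ be the graph on $G/K$ in which $gK$ and $g'K$ are adjacent if $g^{-1}g'\in Kx_m(t)K$ for some unit $t$. As $K$ fixes $v_{m+1}$, we can define $\omega(gK)=gv_{m+1}$.

\begin{lem}\label{lem:local}
The graph $\Delta$ is connected, and $\omega$ is injective on the neighbors of any vertex.
\end{lem}
\pf
The group $G$ is generated by $K$ and the $x_m(t)$ with $t$ a unit, so $\Delta$ is connected. A neighbor $kx_m(t)K$ of $K$ has image $v_{m+1}+t\,kv_m$. As $kv_m\in v_m+V_{m-1}$, this vector determines $t$ and $kv_m$. By (\ref{eq:K}) it determines the neighbor.
\qed

\Definition
Three vertices with images $w_0,w_1,w_2$ under $\omega$ form a {\em generic triple} if
\begin{itemize}
\item[(i)] $\s(w_0,w_1)$, $\s(w_1,w_2)$, $\s(w_2,w_0)$ and their sum are units, and
\item[(ii)] the map $V_m\to R^3$, $v\mapsto(\s(v,w_0),\s(v,w_1),\s(v,w_2))$, is onto.
\end{itemize}

This property is invariant under $G$ and under reordering, and it depends only on the $w_i$ modulo $J$. We shall use it for
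\begin{equation}\label{eq:triple}
w_0=v_{m+1},\quad w_1=v_{m+1}+tv_m,\quad w_2=v_{m+1}+av_m+bv_{m-1}+u,
\end{equation}
where $u\in V_{m-2}$. Here the values in (i) are $-t$, $t-a-tb$ and $a$, with sum $-tb$.

\begin{lem}\label{lem:triangle}
If $B$ and $C$ are neighbors of $A$ and the triple $A,B,C$ is generic, then $B$ and $C$ are adjacent.
\end{lem}
\pf
We may assume that $A=K$ and $B=x_m(t)K$. Then the images are as in (\ref{eq:triple}), and $t$, $a$, $b$ and $d=t-a-tb$ are units. A vector of $V_m$ that maps to $(0,0,1)$ in (ii) lies in $V_{m-2}$, so $v_{m-1}+b^{-1}u\in\Omega_{m-2}$. The group $K'$ fixes $A$, $B$, $v_m$ and $v_{m+1}$. By Lemma~\ref{lem:gen} we may therefore assume that $u=0$. Then $C=x_{m-1}(b/a)x_m(a)K$ by Lemma~\ref{lem:local}.

In terms of (\ref{eq:matrices}), the element $x_m(-t)x_{m-1}(b/a)x_m(a)$ of $X_{m-1\,m}\cong\SL_2(R)$ has lower left entry $d$. As $d$ is a unit, this element lies in $X_{m-1}x_m(-d)X_{m-1}$. So $B$ and $C$ are adjacent.
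\qed

Call two neighbors $B,C$ of $A$ {\em linked} if the triple $A,B,C$ is generic.

\begin{lem}\label{lem:link}
The linking relation defines a connected graph on the neighbors of $A$.
\end{lem}
\pf
We may take $A=K$, whose neighbors are the cosets $B(k,t)=kx_m(t)K$ with $k\in K$ and $t$ a unit. For all units $t$ and $a$,
\begin{equation}\label{eq:linked}
B(k,t)\text{ is linked to }B(kx_{m-1}(-1/t),a).
\end{equation}
Indeed, we may take $k=1$, and then we have (\ref{eq:triple}) with $b=-a/t$ and $u=0$. The values in (i) are $-t,t,a$, with sum $a$. The images of $v_m,v_{m-1},v_{m-2}$ in (ii) form a triangular matrix with diagonal $1,t,b$.

By (\ref{eq:linked}), for fixed $k$ all $B(k,a)$ are linked to $B(kx_{m-1}(1),1)$. So they lie in one component, which we call $[k]$. By (\ref{eq:linked}) again, $[k]=[kx_{m-1}(s)]$ for every unit $s$. Also $[k]=[kk']$ for $k'\in K'$. These elements generate $K$, so there is only one component.
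\qed

Call two vertices {\em twins} if they have the same neighbors. This is a $G$-invariant equivalence relation.

\begin{lem}\label{lem:twins}
If $A$ and $A'$ have a common neighbor and $\omega(A)\equiv\omega(A')$ modulo $J$, then they are twins.
\end{lem}
\pf
Let $B$ be a common neighbor, and let $C$ be a neighbor of $A$ that is linked to $B$. By Lemma~\ref{lem:triangle}, $C$ is adjacent to $B$. Now $A'$ and $C$ are neighbors of $B$, and the triple $B,A',C$ is generic. By Lemma~\ref{lem:triangle} again, $C$ is adjacent to $A'$. By Lemma~\ref{lem:link}, every neighbor of $A$ is therefore a neighbor of $A'$. The converse holds by symmetry.
\qed

\begin{prop}\label{prop:ring}
The map $\pi\colon G_m(R)\to S(V_m)$ is an isomorphism for every $m\ge2$.
\end{prop}
\pf
We carry out the induction step. Reduction modulo $J$ maps each member of the amalgam over $R$ onto the corresponding member over $R/J$, and it does the same for the relations (\ref{eq:extra}). So the kernel $N$ of $G\to G_m(R/J)$ is the normal closure of the kernels of reduction on the groups $X_i$ and $X_{i\,i+1}$. By (\ref{eq:shift}) these groups are conjugate to subgroups of $K$. Hence $N$ is the normal closure of $N\cap K$. The group $N$ acts trivially on $V/JV$, and $\ker\pi\le N$ by Corollary~\ref{cor:fields}.

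Let $g\in N$, and suppose that $gA$ is a twin of $A$. If $B$ is a neighbor of $A$, then so is $gB$, and $gB$ is a twin of $B$ by Lemma~\ref{lem:twins}. As $\Delta$ is connected, $g$ fixes every class of twins. This applies to all $g\in N\cap K$, since these fix the vertex $K$. The kernel of the action of $G$ on the classes of twins is normal, so it contains $N$.

Now let $g\in\ker\pi$. Then $K$ and $gK$ are twins, so they have a common neighbor, and $\omega(gK)=\omega(K)$. By Lemma~\ref{lem:local}, $g\in K$, and hence $g=1$.
\qed

\paragraph{Proof of Theorem~\ref{thm:main}.}
Part (b) and the sufficiency in (a) are Proposition~\ref{prop:ring} with $m=2n$.

Suppose that $\FF_2$ is a residue field. The reduction $\Sp(V)\to\Sp_{2n}(2)$ is onto, since the latter group is generated by transvections~\cite[Chapter 8]{Ta}. The images of the $x_i(1)$ satisfy the Coxeter relations of $\Sym(2n+1)$, and $(2n+1)!<|\Sp_{2n}(2)|$ for $n\ge2$. So the $X_i$ do not generate $\Sp(V)$.

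Suppose that $\FF_3$ is a residue field, with residue map $t\mapsto\bar t$. The abelianization of $\SL_2(3)$ has order $3$, and $x_i(1)$ and $x_{i+1}(1)$ have the same image in it by (\ref{eq:braid}). So $x_i(t)\mapsto\bar t$ defines a homomorphism from the universal completion of $\cB$ to $(\FF_3,+)$. For $t=1$ it sends the two sides of (\ref{eq:extra}) to $2$ and $1$. Thus (\ref{eq:extra}) fails in the completion, although it holds in $\Sp(V)$.
\qed

\section{The slim amalgam}\label{sec:slim}
By (\ref{eq:stab}) we have $S_j=S(\gen{e_j,f_j})$ and $M_i=S(\gen{e_i,e_{i+1}})$. As in~\cite{BH} we write $Q_{i\,j}=\gen{M_i,S_j}$, and we let $G^\circ$ be the universal completion of $\cA^\pi$. We have inclusions
$$X_{2j-1}\le S_j,\qquad X_{2i}\le M_i\quad(i<n),\qquad X_{2n}\le S_n.$$
They place each $X_{ij}$ inside a member of $\cA^\pi$. So they induce a homomorphism $\varphi$ from the universal completion of $\cB$ to $G^\circ$, which commutes with the maps to $\Sp(V)$.

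\begin{lem}\label{lem:slim relation}
The images under $\varphi$ of the relations {\rm(\ref{eq:extra})} hold in $G^\circ$.
\end{lem}
\pf
By (\ref{eq:shift}) we may raise all indices in (\ref{eq:extra}) by $2n-4$. Put $L=\gen{v_{2n-2},v_{2n}}=\gen{e_{n-1},e_n}$. The groups $X_{2n-2}$, $X_{2n-1}$ and $X_{2n}$ lie in $Q_{n-1\,n}$. Computing there, we see that ${}^{z_{2n-2}}x_{2n}(t)$ and $x_{2n-2}(8t)x_{2n}(2t)$ lie in $S(L)=M_{n-1}$. The element $z_{2n-3}$ lies in $Q_{n-1\,n-1}$ and stabilizes $L$, so it normalizes $M_{n-1}$. Hence both sides of the relation lie in $M_{n-1}$. They have the same image in $\Sp(V)$, so they are equal.
\qed

\begin{lem}\label{lem:slim onto}
If $\FF_2$ is not a residue field of $R$, then $\varphi$ is onto.
\end{lem}
\pf
The image contains $S_n=X_{2n-1\,2n}$. Suppose that it contains $S_{j+1}$. Then it contains the root groups of $e_j-e_{j+1}$, $f_{j+1}$ and $e_{j+1}$ in $Q_{j\,j+1}$. Up to signs, these three vectors are the images of $v_1,v_2,v_3$ under $\delta^{2n-3}$ followed by a permutation of the hyperbolic pairs. By Lemma~\ref{lem:gen} their root groups generate $S(\gen{e_j,e_{j+1},f_{j+1}})$, which contains $M_j$. So the image contains $M_j$. It then contains the root groups of $e_j$ and $f_j$ in $Q_{j\,j}$, and these generate $S_j$. The lemma follows by descending induction on $j$.
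\qed

\subsection{The exceptional field}
Let $R=\FF_2$ and put $a_j=T_{e_j}(1)$, $b_j=T_{f_j}(1)$ and $c_i=T_{e_i+e_{i+1}}(1)$. Let $W$ be the Coxeter group whose diagram is the path $b_1,c_1,b_2,\ldots,c_{n-1},b_n$ with a further node $a_j$ joined to each $b_j$.

\begin{prop}\label{prop:coxeter}
If $R=\FF_2$, then $G^\circ\cong W$, with the generators corresponding as named.
\end{prop}
\pf
The product of two distinct transvections has order $2$ if their vectors are perpendicular, and order $3$ otherwise. So our $3n-1$ involutions satisfy the relations of $W$. We have $S_j=\gen{a_j,b_j}\cong\Sym(3)$ and $M_i=\gen{a_i,c_i,a_{i+1}}\cong(\ZZ/2\ZZ)^3$.

We claim that each member of $\cA^\pi$ is the Coxeter group on the corresponding subdiagram. The groups $\gen{S_j,S_l}$, and $Q_{i\,j}$ for $j\ne i,i+1$, are direct products of their two generating subgroups. The group $\gen{M_i,M_k}$ is elementary abelian on its five or six generators. In $Q_{i\,i}$ the elements $a_i,b_i,c_i$ generate a quotient of $\Sym(4)$ in which $a_i\ne c_i$, hence $\Sym(4)$ itself. As $a_{i+1}$ is a central involution, $Q_{i\,i}\cong\Sym(4)\times\ZZ/2\ZZ$, as required. The case of $Q_{i\,i+1}$ is symmetric.

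The copies of $a_j$ in $M_{j-1}$, $S_j$ and $M_j$ are identified in $G^\circ$ through $Q_{j-1\,j}$ and $Q_{j\,j}$. Any two generators lie in a common member. So the defining relations of $G^\circ$ are those of $W$.
\qed

\paragraph{Proof of Theorem~\ref{thm:slim}.}
(a) By Theorem~\ref{thm:main}(b) and Lemmas~\ref{lem:slim relation} and~\ref{lem:slim onto}, $\varphi$ induces a surjection $\Sp(V)\to G^\circ$. Its composite with the canonical map $G^\circ\to\Sp(V)$ is the identity. So both maps are isomorphisms.

(b) We use Proposition~\ref{prop:coxeter}. For $n=2$ the diagram is $A_5$, so $W\cong\Sym(6)$. The image of $W$ in $\Sp_4(2)$ has more than two elements, so $W$ embeds, and both groups have order $720$. For $n\ge3$ the nodes $a_1,b_1,c_1,b_2,c_2,b_3,a_3$ and $a_2$ form the affine diagram $\widetilde E_7$, so $W$ is infinite.

(c) Let $\FF_2$ be a residue field. Reduction, followed by the sign character of $W$, gives a homomorphism $G^\circ\to\{\pm1\}$ that sends $T_{e_1}(1)$ to $-1$. In $\Sp(V)$, with all parameters equal to $1$, we have
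$$T_{e_1}T_{e_2}T_{e_3}T_{e_1+e_2+e_3}=T_{e_1+e_2}T_{e_1+e_3}T_{e_2+e_3},$$
the symplectic form of the lantern relation. All seven factors are conjugate, so $\Sp(V)$ admits no such homomorphism.
\qed

\section{Recognition and presentation}\label{sec:concrete}
It remains to identify the amalgam $\cB$ in the two situations described in the introduction. Call a pair of maps from $\FF$ to a group $Y$ {\em standard} if they are the images of the two matrices (\ref{eq:matrices}) under a homomorphism $\SL_2(\FF)\to Y$.

\begin{lem}\label{lem:rigid}
Under the hypotheses of Theorem~\ref{thm:recognition} there are surjections $y_i\colon\FF\to Y_i$ such that every pair $(y_i,y_{i+1})$ is standard.
\end{lem}
\pf
Condition (ii) provides $y_1$ and $y_2$. Suppose that $y_1,\ldots,y_i$ have been found, where $2\le i<2n$. Put $a=y_{i-1}(1)$ and $b=y_i(1)$. By (\ref{eq:braid}), $b$ is conjugate to $y_1(1)$, so $b\ne1$. Take $c$ as in (iii) and put $g=abc$. Since $c$ centralizes $Y_{i-1}$ and $a$ centralizes $Y_{i+1}$, we have
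$${}^gy_{i-1}(t)={}^{ab}y_{i-1}(t)=y_i(t),\qquad {}^gY_i={}^aY_{i+1}=Y_{i+1}.$$
Put $y_{i+1}(t)={}^gy_i(t)$. The pair $(y_i,y_{i+1})$ is conjugate to $(y_{i-1},y_i)$, so it is standard.
\qed

\begin{lem}\label{lem:star}
Suppose that the residue fields of $R$ have at least four elements. Let $\Gamma$ be the group defined by the relations of Corollary~\ref{cor:star} for the indices $1$ and $2$. Then there is an isomorphism $\theta\colon\Gamma\to\SL_2(R)$ with
$$u_1(a)\mapsto\begin{pmatrix}1&a\\0&1\end{pmatrix},\qquad u_2(a)\mapsto\begin{pmatrix}1&0\\a&1\end{pmatrix}.$$
\end{lem}
\pf
Multiplying out, as in~\cite{LP}, shows that the matrices satisfy the relations. They generate $\SL_2(R)$ by Lemma~\ref{lem:gen}. Put $A=u_1(R)$. Join $gA$ and $g'A$ if $g^{-1}g'\in Au_2(c)A$ for some unit $c$. Since every element of $R$ is a sum of two units, this is a connected graph on $\Gamma/A$. Let $\omega(gA)$ be the first column of $\theta(g)$.

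The neighbor $u_1(b)u_2(c)A$ of $A$ has image $(1+bc,c)$. So $\omega$ maps the neighbors of any vertex $B$ bijectively onto the columns $w$ for which $\det(\omega(B),w)$ is a unit.

Two neighbors of a vertex are adjacent if their images have unit determinant. Indeed, we may take them to be $u_2(-a)A$ and $u_1(b)u_2(c)A$. The determinant is then $d=a+c+abc$, and the last relation gives $u_2(a)u_1(b)u_2(c)\in Au_2(d)A$.

Let $B_0,B_1,B_2,B_3$ be a path. The projective line over each residue field has at least five points, so there is a column $w$ for which all $\det(\omega(B_i),w)$ are units. Let $C$ be the neighbor of $B_0$ with image $w$. By the previous paragraph $C$ is adjacent to $B_1$, then to $B_2$, and then to $B_3$. Hence the graph has diameter at most $2$.

Two distinct vertices with the same image are not adjacent and have no common neighbor. So $\omega$ is injective, and $\ker\theta\le A$. As $\theta$ is injective on $A$, the lemma follows.
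\qed

\paragraph{Proof of Theorem~\ref{thm:recognition}.}
By Lemma~\ref{lem:rigid} and condition (i), the assignment $x_i(t)\mapsto y_i(t)$ extends to a surjection from the universal completion of $\cB$ onto $Y$. That completion is $\Sp_{2n}(\FF)$ by Theorem~\ref{thm:main}(a). We have $Y\ne1$, and for $|\FF|\ge4$ every proper normal subgroup of $\Sp_{2n}(\FF)$ lies in $\{\pm1\}$~\cite[Chapter 8]{Ta}.
\qed

\paragraph{Proof of Corollary~\ref{cor:star}.}
Let $u_i(a)$ correspond to $x_i((-1)^{i+1}a)$. By (\ref{eq:matrices}), the elements $u_i(a)$ and $u_{i+1}(a)$ then act on the basis $v_i,(-1)^{i+1}v_{i+1}$ by the matrices of Lemma~\ref{lem:star}. So the relations that involve only the indices $i$ and $i+1$ present $X_{i\,i+1}$. For $j\ge i+2$, those that involve only $i$ and $j$ present $X_i\times X_j$. The presented group is therefore the universal completion of $\cB$, and Theorem~\ref{thm:main}(a) applies.
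\qed

\end{document}
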